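# Link homology theories, branched covers and closed exotic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field, we construct finite dimensional, lax monoidal functors on the category of all unoriented links and their cobordisms which distinguish closed surfaces in $S^4$ that are topologically but not smoothly isotopic. This contrasts with Khovanov homology, whose value on a closed surface does not depend on the embedding. The main step shows that certain twisted sums of Seiberg–Witten invariants modulo $p$ can be computed from a finite amount of information on each side of any separating $3$-manifold. We apply this to five-fold branched covers of $S^4$.

## 1. Introduction

Khovanov homology [Kh] is functorial under link cobordisms [Ja]. A closed surface in $\mathbb R^4$ is a cobordism from the empty link to itself, so it receives a number. Obtaining invariants of knotted surfaces from such functors is an old aim of the subject [BL, CSS]. However, Rasmussen [Ra] and Tanaka [Tan] proved that for a connected surface this number depends only on the genus. Gujral and Levine [GL] showed that it does not see linking between components either.

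Closed exotic surfaces in $S^4$ do exist. The first ones, which are non-orientable, are due to Finashin, Kreck and Viro [FKV]. Miyazawa [Mi] found exotic projective planes using a mapping degree in real Seiberg–Witten theory, and this is the work closest to ours. The associated Floer theory of [KMT] requires links of non-zero determinant. The theory of [Li] allows all links but has coefficients in $\mathbb F_2$, and Miyazawa's degrees are odd. To our knowledge the following problem has remained open.

> *Can a finite dimensional functor, defined on all links and all link cobordisms, distinguish two closed surfaces which are topologically isotopic?*

We show that it can. Let $\mathcal{L}ink$ be the category whose objects are the unoriented smooth links in $\mathbb R^3$, including $\emptyset$. Its morphisms are the smooth compact surfaces in $\mathbb R^3\times[0,1]$, orientable or not, up to isotopy relative to the boundary. Split union $\sqcup$ makes it monoidal.

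By a *link homology theory* over a field $\Bbbk$ we mean a lax monoidal functor $V$ from $\mathcal Link$ to finite dimensional $\Bbbk$-vector spaces whose unit $\Bbbk\to V(\emptyset)$ is an isomorphism. Each closed surface $F$ then has a value $V(F)\in\Bbbk$.

### 1.1. The obstacles

Any multiplicative invariant of closed surfaces extends to a functor by the universal construction of [BHMV]. The space assigned to a link $L$ is spanned by the surfaces bounding $L$, modulo the combinations that vanish under every way of closing them up. The whole problem is to make these spaces finite dimensional. If one starts from Seiberg–Witten invariants of branched covers, there are three obstacles.

* **(O1)** A link may cut the cover into two pieces with $b^+=0$. The untwisted gluing formula then does not apply.
* **(O2)** Monopole Floer homology is infinite dimensional, and the degrees of the relative invariants are not known to be bounded.
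* **(O3)** The double covers of the surfaces in [FKV] and [Mi] have $b^+\le1$. Also, a surface has many covers, and the functor has to select the useful one.

### 1.2. Main results

**Theorem 1.1.** *There are closed smooth surfaces $F_1,F_2,\dots$ in $S^4$, any two of them topologically ambient isotopic, with the following property. For all $i<j$ and every field $\Bbbk$, there is a link homology theory $V$ over $\Bbbk$ with $V(F_i)=0$ and $V(F_j)=1$.*

Let $X$ be a closed connected oriented $4$-manifold with $b^+\geq2$. Write $SW_m(X,\mathfrak s)$ for the Seiberg–Witten invariant of $\mathfrak s$ if its moduli space has dimension $2m$, and set $SW_m(X,\mathfrak s)=0$ otherwise. Put $SW=SW_0$. Fix an odd prime $p$ and a generator $\zeta$ of $\mathbb F_p^\times$, and let $A=\mathbb Z/(p-1)$. For $\nu\in H_2(X;A)$ set
$$S(X,\nu)=\sum_{\mathfrak s}SW(X,\mathfrak s)\,\zeta^{\langle c_1(\mathfrak s),\nu\rangle}\in\mathbb F_p,\qquad N_p(X)=\#\{\nu: S(X,\nu)\neq0\}.$$

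A class of closed $4$-manifolds is *regular* if, for each $3$-manifold $Y$, membership of $X_1\cup_YX_2$ is decided by a finite amount of information about $X_1$ and about $X_2$. The precise definition is in Section 2.

**Theorem 1.2.** *For every odd $b\ge3$ and every $N$, the following class is regular:*
$$\mathcal X(p,b,N)=\{X \text{ connected}:\ H^1(X;\mathbb Z/p(p-1))=0,\ \ b^+(X)=b,\ \ N_p(X)=N\}.$$

### 1.3. Removing the obstacles

For (O1), we use twisted coefficients. A gluing formula holds at a generic twisting, and it has a pole of bounded order at the trivial twisting. So a jet of bounded order suffices on each side.

For (O2), we show that a contribution in high degree would give a closed manifold contradicting a divisibility theorem of Bauer and Furuta [BF].

For (O3), we close up exotic surfaces in the $4$-ball with a theorem of Piergallini and Zuddas [PZ]. We then add a component which carries the kernel of the monodromy.

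### 1.4. Limits of the result and further questions

The Künneth maps of our theories are injective, but we do not claim that they are onto. Our surfaces are disconnected, and we do not claim that they are orientable. The proof gives no effective bound on $\dim V(L)$.

**Question 1.3.** Does Theorem 1.1 hold with $V(L_1\sqcup L_2)\cong V(L_1)\otimes V(L_2)$?

**Question 1.4.** Can a link homology theory distinguish a topologically unknotted surface from the standard one?

### 1.5. Structure of the paper

Section 2 produces link homology theories from regular classes. Section 3 proves Theorem 1.2. Section 4 builds the surfaces and proves Theorem 1.1. The facts we need on monopole Floer homology are in the Appendix.

## 2. Regular classes and the universal construction

This section uses no gauge theory. Subsection 2.1 sets up the notion of finiteness, which is modelled on the Myhill–Nerode theorem and on recognizable sets of graphs [Co]. Subsection 2.2 turns a regular class of surfaces into a functor. Subsections 2.3 and 2.4 obtain such classes from $4$-manifolds.

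### 2.1. Finite-state functions

A function $f$ on a product $\mathcal A\times\mathcal B$ is *finite-state* if there are maps $\alpha,\beta$ from $\mathcal A,\mathcal B$ to finite sets such that $f(a,b)$ depends only on $(\alpha(a),\beta(b))$. We call $\alpha(a)$ and $\beta(b)$ *states*. A property is finite-state if its indicator function is. Any function of finitely many finite-state functions is finite-state.

**Lemma 2.1.** *Suppose that each $a\in\mathcal A$ and each $b\in\mathcal B$ has a set of decorations $D(a)$, $D(b)$. Let $g$ be a finite-state function of a decorated $a$ and a decorated $b$, and put $f(a,b)=\sum_{D(a)\times D(b)}g$.*

1. *If $g$ takes values in $\{0,1\}\subset\mathbb Z$, then $\min(f,N)$ is finite-state for every $N$. In particular, so is the existence of a pair of decorations with $g=1$.*
2. *If $g$ takes values in $\mathbb F_p$ and each sum has finitely many non-zero terms, then $f$ is finite-state.*

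*Proof.* Let $n_\alpha(a)$ and $n_\beta(b)$ be the numbers of decorations in the states $\alpha$ and $\beta$. Then $f=\sum n_\alpha n_\beta\, g(\alpha,\beta)$.

For (1), record these numbers truncated at $N$. For (2), if one of $n_\alpha,n_\beta$ is infinite, then either the other is zero or $g(\alpha,\beta)=0$. So it suffices to record the finite numbers modulo $p$, and the infinite ones as $0$. ∎

### 2.2. The functor

Write $S^4=B_-\cup_{S^3}B_+$. A *subsurface* is a union of components. Let $\mathcal P$ be a class of closed surfaces in $S^4$ which is invariant under smooth isotopy. We call $\mathcal P$ *regular* if, for every link $L\subset S^3$, the property $F_-\cup F_+\in\mathcal P$ is finite-state in the surfaces $F_\pm\subset B_\pm$ bounding $L$.

**Proposition 2.2.** *Let $\mathcal P$ be a regular class of non-empty, non-split surfaces. Put $Z(F)=0$ if $F$ has a subsurface in $\mathcal P$, and $Z(F)=1$ otherwise. Over any field there is a link homology theory $V$, with injective Künneth maps, such that $V(F)=Z(F)$ for all closed $F$.*

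*Proof.* The members of $\mathcal P$ are non-empty and non-split. Hence $Z(\emptyset)=1$ and $Z(F\sqcup F')=Z(F)Z(F')$.

Let $V(L)$ be the vector space with basis the cobordisms $F_-:\emptyset\to L$, modulo the common kernel of the forms $F_-\mapsto Z(F_+\circ F_-)$ for $F_+:L\to\emptyset$. Composition makes $V$ a functor. Multiplicativity gives $V(\emptyset)=\Bbbk$ and $V(F)=Z(F)$.

Decorate $F_\pm$ by its subsurfaces. The state of a subsurface consists of its boundary, a sublink of $L$, and its state for $\mathcal P$ along that sublink. By Lemma 2.1(1), $Z(F_+\circ F_-)$ is finite-state. This matrix therefore has finitely many distinct rows, and $\dim V(L)<\infty$.

For the Künneth map $[F_1]\otimes[F_2]\mapsto[F_1\sqcup F_2]$ we argue as in [BCGP, §3]. If $G:L_1\sqcup L_2\to\emptyset$, then $G\circ(\mathrm{Id}\sqcup F_2)$ is a cobordism $L_1\to\emptyset$. So the map is well defined in the first variable, and likewise in the second. It is natural, associative and unital. It is injective because the split cobordisms $G_1\sqcup G_2$ already separate the vectors of $V(L_1)\otimes V(L_2)$. ∎

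### 2.3. Regular classes of 4-manifolds

Let $\mathcal X$ be a diffeomorphism invariant class of closed oriented $4$-manifolds. We call it *regular* if, for each closed oriented $Y$, the property $X_1\cup_YX_2\in\mathcal X$ is finite-state. Here $X_1$ and $X_2$ are compact, have no closed components, and have boundaries identified with $Y$ and $-Y$.

**Lemma 2.3.** *Suppose that all members of $\mathcal X$ are connected and have $b_1=0$. Then it suffices to check regularity for connected $Y$.*

*Proof.* Record how the components of $X_1$ and of $X_2$ partition the components of $Y$. This determines the dual graph of the decomposition. If that graph is not a tree, the union is not in $\mathcal X$.

Let $W$ be a component of $X_1$ or $X_2$, with boundary components $Y_1,\dots,Y_k$. Close up $W$ by gluing a separate connected cap to each $Y_l$. Changing one cap at a time shows that membership of the result in $\mathcal X$ depends only on the states of the caps. Thus $W$ defines a $\{0,1\}$-valued function on a fixed finite set. Record this function too.

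If the dual graph is a tree, the complement of $W$ consists of such caps. So replacing $W$ by a manifold with the same function does not affect membership. Replace the components one at a time. ∎

### 2.4. From 4-manifolds to surfaces

A *cover branched in $G$* is a five-sheeted covering of $S^4\setminus G$ on which each meridian acts by a transposition or trivially. Its completion is a smooth closed $4$-manifold, oriented by the projection.

A non-empty closed surface $F$ is *linked* if, for every partition $F=F'\cup F''$ into non-empty subsurfaces, some loop on one part has odd linking number with the other part. A linked surface is not split.

**Definition 2.4.** Let $c\in\mathbb Z$. The class $\mathcal P(\mathcal X,c)$ consists of the linked surfaces $F$ that have

* a component $T$ with $\chi(T)=c$, and
* a cover branched in $F\setminus T$ which is trivial over $T$ and whose completion lies in $\mathcal X$.

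**Proposition 2.5.** *If $\mathcal X$ is regular, then so is $\mathcal P(\mathcal X,c)$.*

*Proof.* Fix $L$. The complement of each sublink of $L$ has finitely many coverings with two or five sheets, up to isomorphism. Fix a model of each.

A non-empty surface fails to be linked exactly when it has a partition into non-empty parts such that the double cover branched over each part is trivial over the other. Decorate $F_\pm$ by:

* a partition into two subsurfaces;
* the double covers of $B_\pm$ branched over the two parts, with their boundaries identified with models;
* a trivialization of each cover over the other part.

The state is the restriction of these data to $S^3$, together with the information of which parts are empty. By Lemma 2.1(1), being linked is finite-state.

For the remaining condition, decorate $F_\pm$ by:

* a subsurface $T_\pm$ with at most one closed component;
* a cover of $B_\pm$ branched in $F_\pm\setminus T_\pm$, with its boundary identified with a model;
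* a trivialization of this cover over $T_\pm$.

Two decorations glue when their restrictions to $S^3$ agree, and there are finitely many possible restrictions. Every choice of $T$, cover and trivialization arises by gluing.

Whether $T=T_-\cup T_+$ is connected depends only on the numbers of closed components of $T_\pm$ and on how their components partition the boundary circles. Each $\chi(T_\pm)$ is at most $|L|+2$, where $|L|$ is the number of components of $L$. So only finitely many values of $\chi(T_\pm)$ are compatible with $\chi(T)=c$. Finally, membership of the glued cover in $\mathcal X$ is finite-state, by regularity along the completion of the model. Apply Lemma 2.1(1) again. ∎

## 3. Regularity of Seiberg–Witten invariants

This section proves Theorem 1.2. Subsection 3.1 deals with the homological conditions. Subsection 3.2 is the main step, and treats one spin$^c$ structure on each side of the cut. Subsection 3.3 sums over spin$^c$ structures and over $\nu$.

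Fix $p$ and $b$, and put $n=p(p-1)$. Call a connected $X$ *admissible* if $H^1(X;\mathbb Z/n)=0$ and $b^+(X)=b$. By Lemma 2.3 we may fix a connected $Y$ and consider $X=X_1\cup_YX_2$ with $X_1,X_2$ connected. Set
$$H=H^1(Y;\mathbb Z),\qquad L_i=\operatorname{im}\big(H^1(X_i;\mathbb Z)\to H\big),\qquad K=H/(L_1+L_2).$$
The Mayer–Vietoris map $\delta$ embeds $K$ in $H^2(X;\mathbb Z)$.

### 3.1. Homological states

The *homological state* of $X_i$ records:

* whether $H^1(X_i;\mathbb Z/n)\to H^1(Y;\mathbb Z/n)$ is injective, and its image;
* the numbers $\min(b_1(X_i),b_1(Y)+1)$ and $\min(b^+(X_i),b+1)$.

**Lemma 3.1.** *The homological states determine whether $X$ is admissible. If it is, they determine $b^+(X_1)$, $b^+(X_2)$ and $\operatorname{rk}K$, and $K$ has no $p$-torsion.*

*Proof.* By Mayer–Vietoris, $H^1(X;\mathbb Z/n)=0$ exactly when both restriction maps are injective and their images meet trivially. In that case $H^1(X;\mathbb Z/p)=0$. So $H^1(X_1;\mathbb Z)\oplus H^1(X_2;\mathbb Z)\to H$ is injective and stays injective modulo $p$. Hence $K$ has no $p$-torsion, and its rank is $b_1(Y)-b_1(X_1)-b_1(X_2)$.

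Over $\mathbb R$, the subspace $K$ of $H^2(X)$ is isotropic, and $K^\perp/K$ is the sum of the non-degenerate parts of the intersection forms of $X_1$ and $X_2$. Therefore
$$b^+(X)=b^+(X_1)+b^+(X_2)+\operatorname{rk}K.\tag{1}$$
The remaining claims follow. ∎

### 3.2. One spin$^c$ structure on each side

Fix a spin$^c$ structure $\mathfrak t$ on $Y$ and a homomorphism $\varphi:H\to\mathbb F_p^\times$. A *relative structure* $z_i$ is a spin$^c$ structure $\mathfrak s_i$ on $X_i$ together with an isomorphism $\mathfrak s_i|_Y\cong\mathfrak t$. Two relative structures glue to a spin$^c$ structure $z_1\#z_2$ on $X$. The structures on $X$ restricting to $\mathfrak s_1$ and $\mathfrak s_2$ are the $z_1\#z_2+k$ with $k\in K$.

If $X$ is admissible and $\varphi$ is trivial on $L_1+L_2$, put
$$\mathcal S=\sum_{k\in K}SW(X,z_1\#z_2+k)\,k\in\mathbb F_p[K],\qquad P_\varphi(z_1,z_2)=\varphi(\mathcal S)\in\mathbb F_p.$$
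Otherwise put $P_\varphi=0$.

The overall sign of $SW(X,\cdot)$ does not affect $N_p$. We take the sign given by whichever gluing formula is used below. It depends only on $X_1$, $X_2$ and $\varphi$.

**Proposition 3.2.** *The function $P_\varphi$ is finite-state in $(X_1,z_1)$ and $(X_2,z_2)$. It vanishes identically for all but finitely many $\mathfrak t$.*

We use the notation of the Appendix. Thus $j:\check C\to\hat C$ is a map of free complexes over $\Lambda=\mathbb F_p[H]$. The relative invariants are a cycle $\psi_1$ of $\hat C$ with coefficients in $\mathbb F_p[H/L_1]$, and a cocycle $\psi_2$ on $\check C$ with values in $\mathbb F_p[H/L_2]$.

We also need the following consequence of the work of Bauer and Furuta.

**Lemma 3.3.** *There is an $m_1=m_1(p,b)$ such that $SW_m(X,\mathfrak s)\equiv0\pmod p$ whenever $b_1(X)=0$, $b^+(X)=b$ and $m\ge m_1$.*

*Proof.* By [BF, Theorem 3.7], $SW_m(X,\mathfrak s)$ is divisible by the denominators of the coefficients of $x,\dots,x^m$ in
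$$\big(\log(1+x)/x\big)^{(b-1)/2}.$$
This series vanishes $p$-adically at $\omega-1$, where $\omega$ is a primitive $p$-th root of unity. A series in $1+x\mathbb Z_p[[x]]$ has no zero in the open unit disc. So some coefficient has denominator divisible by $p$. ∎

*Proof of Proposition 3.2.* Record the homological state of $X_i$ and whether $\varphi|_{L_i}=1$. We may then assume that $X$ is admissible and that $\varphi$ factors through $K$. The recorded data tell us which of the three cases below applies.

Let $D$ be the finite set of degrees in which both $\check C$ and $\hat C$ are non-zero. If $c_1(\mathfrak t)$ is not torsion, we regard each complex as lying in a single degree. In the first two cases we use Proposition A.1, whose right-hand side vanishes unless $\psi_1$ and $\psi_2$ have the same degree and this degree lies in $D$. So in these cases we record the degree of $\psi_i$ if it lies in $D$, and otherwise only that it does not.

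**Case 1: $\varphi\ne1$.** Proposition A.1 gives $P_\varphi=\psi_2(j_*^{-1}\psi_1)$, with coefficients specialized to $\mathbb F_p$ by $\varphi$. In degrees belonging to $D$ the specialized complexes are finite sets. Record the specializations of $\psi_1$ and $\psi_2$.

**Case 2: $\varphi=1$ and $K$ is infinite.** Fix a basis of $H$, and let $h$ belong to it. Over $\Lambda_h=\Lambda[(h-1)^{-1}]$, the cone of $j$ is an acyclic complex of free modules by (KM2). The ring $\Lambda_h$ has finite global dimension, so this cone is contractible. Thus $j$ has a chain homotopy inverse $g_h$ over $\Lambda_h$. If $c_1(\mathfrak t)$ is not torsion, simply take $g_h=j^{-1}$.

Choose $M$ such that every $G_h=(h-1)^Mg_h$ has entries in $\Lambda$ in the degrees belonging to $D$. Choose $a$ with $p^a>M$. These choices do not involve $X_1$ or $X_2$. Record the image of $L_i$ in $H/p^aH$, and the reduction of $\psi_i$ to the finite ring $\mathbb F_p[H/(L_i+p^aH)]$.

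Take an epimorphism $\pi:K\to\mathbb Z$. Some basis element $h$ has $\pi(h)$ prime to $p$. Apply Proposition A.1 to the specialization $k\mapsto u^{\pi(k)}\in\mathbb F_p(u)$. We obtain an identity of Laurent polynomials
$$(u^{\pi(h)}-1)^M\,\mathcal S(u)=Q(u),$$
where $Q(u)$ is the specialization of $\psi_2(G_h\psi_1)$. Expanding at $u=1$ gives
$$\pi(h)^M\,P_1(z_1,z_2)=\text{the coefficient of }(u-1)^M\text{ in }Q(u).\tag{2}$$

Now consider a second pair with the same states, denoted by primes. Then $K'/p^aK'=K/p^aK$ as quotients of $H$. Since $K'$ has no $p$-torsion, the reduction of $\pi$ modulo $p^a$ lifts to a homomorphism $\pi':K'\to\mathbb Z$. We have $\pi'(h)\equiv\pi(h)\not\equiv0\pmod p$, so (2) holds for the second pair with $\pi'$ and the same $h$. The recorded reductions agree, so
$$Q'(u)\equiv Q(u)\quad\text{modulo } u^{p^a}-1=(u-1)^{p^a}.$$
Since $p^a>M$, equation (2) gives $P_1(z_1',z_2')=P_1(z_1,z_2)$.

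**Case 3: $\varphi=1$ and $K$ is finite.** By (1), one side has $b^+\ge2$. We treat $b^+(X_1)\ge2$. The other case is the same with the sides exchanged and $Y$ replaced by $-Y$.

Use untwisted $\mathbb F_p$ coefficients. Equation (4) of the Appendix gives $P_1=\psi_2(\vec\psi_1)$, where $\vec\psi_1\in\check{HM}(Y,\mathfrak t)$. If $c_1(\mathfrak t)$ is not torsion, this group is finite, and we record $\vec\psi_1$ and $\psi_2$. Otherwise the group is bounded below and finite in each degree. It then suffices to prove that $P_1=0$ when the degree of $\psi_2$ exceeds a bound independent of $X_1$ and $X_2$.

Choose $d_0$ such that $U:\check{HM}_{d+2}\to\check{HM}_d$ is an isomorphism for $d\ge d_0$. If $\psi_2$ has degree at least $d_0$, write
$$\psi_2=\lambda\circ U^m,$$
where $\lambda$ is a linear form on $\check{HM}_{d_0}$ or on $\check{HM}_{d_0+1}$. The *type* of $(X_2,z_2)$ is the pair formed by $\lambda$ and the homological state of $X_2$. There are finitely many types. For each type that occurs, choose a representative with the least exponent $m$. Let $m_0$ be the largest of these least exponents.

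Suppose $m\ge m_0+m_1$. Let $(X_2^\circ,z_2^\circ)$ be the representative of the type of $(X_2,z_2)$, and let $m^\circ$ be its exponent. By Lemma 3.1, $X^\circ=X_1\cup X_2^\circ$ is admissible. By (4),
$$P_1=\lambda(U^m\vec\psi_1)=\psi_2^\circ(U^{m-m^\circ}\vec\psi_1)=\sum_kSW_{m-m^\circ}(X^\circ,z_1\#z_2^\circ+k).$$
Since $m-m^\circ\ge m_1$, this vanishes in $\mathbb F_p$ by Lemma 3.3.

Finally, in all three cases $P_\varphi=0$ when the complexes are zero. By (KM1) this holds for all but finitely many $\mathfrak t$. ∎

### 3.3. Proof of Theorem 1.2

Fix a $1$-skeleton $Y^{(1)}$ of $Y$. For each class in $H_1(Y;A)$, fix a cycle $\eta$ in $Y^{(1)}$ representing it. Let $\mathcal N_1(\eta)$ be the set of $A$-valued $2$-chains in $X_1$ with boundary $\eta$, modulo boundaries. Define $\mathcal N_2(\eta)$ likewise in $X_2$, with boundary $-\eta$.

Let $X$ be admissible, so that $H_3(X;A)=H^1(X;A)=0$. By Mayer–Vietoris, the map
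$$\bigsqcup_\eta\ \mathcal N_1(\eta)\times\mathcal N_2(\eta)\to H_2(X;A),\qquad(\nu_1,\nu_2)\mapsto\nu_1+\nu_2,$$
is onto, and each fibre has $\kappa=|H_2(Y;A)|$ elements.

Trivialize the determinant line of each $\mathfrak t$ over $Y^{(1)}$. A relative structure $z_i$ then has a Chern class in $H^2(X_i,Y^{(1)})$, which can be evaluated on $\nu_i$. Put $w_i(z_i)=\zeta^{\langle c_1(z_i),\nu_i\rangle}$. The character
$$\varphi(h)=\zeta^{2\langle\delta h,\ \nu_1+\nu_2\rangle}$$
of $H$ depends only on $\eta$, and it is trivial on $L_1+L_2$.

Choose one relative structure $z_i$ for each spin$^c$ structure $\mathfrak s_i$ on $X_i$. Then
$$S(X,\nu_1+\nu_2)=\sum_{\mathfrak t}\ \sum_{\mathfrak s_1|_Y\cong\,\mathfrak t\,\cong\,\mathfrak s_2|_Y}w_1(z_1)\,w_2(z_2)\,P_\varphi(z_1,z_2).$$
By Proposition 3.2, only a fixed finite set of $\mathfrak t$ contributes, and the summand is finite-state. Only finitely many terms are non-zero, because $SW(X,\cdot)$ has finite support. By Lemma 2.1(2), $S(X,\nu_1+\nu_2)$ is finite-state in $(X_1,\nu_1)$ and $(X_2,\nu_2)$.

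Now $\kappa N_p(X)$ is the number of triples $(\eta,\nu_1,\nu_2)$ with $S(X,\nu_1+\nu_2)\ne0$. Apply Lemma 2.1(1), truncating at $\kappa N+1$. Together with Lemma 3.1, it shows that membership in $\mathcal X(p,b,N)$ is finite-state. ∎

## 4. Examples and applications

In Subsection 4.1 we construct exotic surfaces in the $4$-ball whose double covers differ by knot surgery. We use the rim surgery of Fintushel and Stern [FS1] in Kim's twisted form [Ki]. Its application to quasipositive surfaces in the ball is due to Juhász, Miller and Zemke [JMZ]. In Subsection 4.2 we close these surfaces up. In Subsection 4.3 we add two components and prove Theorem 1.1.

### 4.1. Surfaces in the ball

The untwisted positive Whitehead double of the right-handed trefoil has Alexander polynomial $1$. It bounds a quasipositive Seifert surface of genus one [Ru2]. Take the boundary connected sum of three copies and push it into a $4$-ball $B_0$. This gives a surface $\Sigma$ of genus three whose exterior $E$ has $\pi_1(E)=\mathbb Z$.

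By [Ru1] we may assume that $B_0\subset\mathbb C^2$ and that $\Sigma$ is a non-singular complex curve $\{f=0\}$ transverse to $\partial B_0$. The function $f$ gives a tubular neighbourhood $\Sigma\times D^2$. This trivialization is the *Seifert framing*: push-offs of curves on $\Sigma$ are null-homologous in $E$.

Let $\gamma\subset\Sigma$ be a non-separating simple closed curve. Using the Seifert framing, identify a neighbourhood of $\gamma$ in $(B_0,\Sigma)$ with $S^1\times(B^3,\text{unknotted arc})$. Given a knot $J$, replace the arc by one with $J$ tied in it, which rotates once about its axis as it travels around $S^1$. Call the result $\Sigma_J$.

Let $R=\gamma\times\partial D^2$ be the rim torus, pushed into $E$. The exterior $E_J$ of $\Sigma_J$ is obtained from $E$ by *knot surgery* along $R$. That is, a neighbourhood of $R$ is replaced by $S^1\times(S^3\setminus\nu J)$, with the longitude of $J$ glued to the meridian of $R$. This does not change homology. So the trivialization $\Sigma_J\times D^2$ inherited from $\Sigma$ is again the Seifert framing.

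**Lemma 4.1.** *There is a homeomorphism of $B_0$ which is the identity on $\partial B_0$ and takes $\Sigma\times\{\pm\varepsilon\}$ to $\Sigma_J\times\{\pm\varepsilon\}$.*

*Proof.* By van Kampen's theorem, $\pi_1(E_J)$ is generated by the knot group of $J$ and a push-off of $\gamma$. The push-off acts on the knot group as conjugation by the meridian, and it is trivial in $\pi_1(E)$. So the meridian becomes central, and $\pi_1(E_J)=\mathbb Z$.

Conway and Powell [CP] proved the following. Let two locally flat connected orientable surfaces in the $4$-ball have the same genus $g\ge3$, bound the same knot of Alexander polynomial $1$, and have complements with fundamental group $\mathbb Z$. Then they are topologically ambient isotopic relative to the boundary. This gives a homeomorphism taking $\Sigma$ to $\Sigma_J$.

By uniqueness of normal bundles [FQ, §9.3], we may assume that it is a bundle map on the tubular neighbourhoods. It is then given fibrewise by a map $(\Sigma,\partial\Sigma)\to(SO(2),1)$. Both trivializations are Seifert framings, so this map has class zero in $H^1(\Sigma)\cong H^1(\Sigma,\partial\Sigma)$. A further isotopy makes it constant. ∎

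Let $W$ and $W_J$ be the double covers of $B_0$ branched over $\Sigma\times\{\pm\varepsilon\}$ and $\Sigma_J\times\{\pm\varepsilon\}$. The first branch set is the complex curve $\{f^2=\varepsilon^2\}$. So it is a ribbon surface, and $W$ is a Stein domain (see [LP]).

**Lemma 4.2.** *Relative to the boundary, $W_J$ is obtained from $W$ by knot surgery with $J$ along two disjoint tori. These tori are homologous, and they have intersection number one with a closed surface in $W$.*

*Proof.* The meridian of $\Sigma$ generates $H_1(E)$ and encircles both parallel copies. So the cover is trivial over $E$, and
$$W=E\ \cup\ (\Sigma\times S^1\times[0,1])\ \cup\ E.$$
The same holds for $W_J$ with $E_J$ in place of $E$. The two copies of $R$ are both isotopic to $\gamma\times S^1\times\{\frac12\}$.

Let $\gamma'\subset\Sigma$ be a curve meeting $\gamma$ once. The boundary circles of $\gamma'\times\{1\}\times[0,1]$ bound surfaces in the two copies of $E$. The resulting closed surface meets $\gamma\times S^1\times\{\frac12\}$ once. ∎

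### 4.2. Closing up

Every Stein domain of dimension four embeds in a closed simply connected symplectic $4$-manifold with $b^+>1$ ([AO]; see [AY] for simple connectivity). Let $X=W\cup C$ be such a manifold. Then $b=b^+(X)$ is odd. By [Ta1], the polynomial
$$\mathbf{SW}_X=\sum_{\mathfrak s}SW(X,\mathfrak s)\,c_1(\mathfrak s)\in\mathbb Z[H^2(X)]$$
is non-zero.

Put $X_J=W_J\cup C$. Its homology is identified with that of $X$. Let $r\in H^2(X)$ be dual to the tori of Lemma 4.2; it has infinite order.

When $b^+>1$, knot surgery along a torus of square zero with non-torsion dual class $r$ multiplies $\mathbf{SW}$ by $\pm\Delta_J(r^2)$, where $\Delta_J$ is the symmetrized Alexander polynomial. This is the formula of [FS2], which holds in this generality by [Ta2] and [MT]. Hence
$$\mathbf{SW}_{X_J}=\pm\Delta_J(r^2)^2\ \mathbf{SW}_X.\tag{3}$$

**Lemma 4.3.** *There are knots $J_1,J_2,\dots$ and odd primes $p_1,p_2,\dots$ such that $N_{p_i}(X_{J_i})<N_{p_i}(X_{J_j})$ for all $i<j$.*

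*Proof.* The Laurent polynomial $(r^2-1)\mathbf{SW}_X$ is non-zero. So for every large prime $p$ it is non-zero at some point of $(\mathbb F_p^\times)^{b_2(X)}$. Thus there is a $\nu$ with $S(X,\nu)\neq0$ and $x=\zeta^{2\langle r,\nu\rangle}\ne1$. Put $e_p=-(x-2+x^{-1})^{-1}\in\mathbb F_p$.

Let $J$ be a twist knot with $\Delta_J(t)=1+e(t-2+t^{-1})$. By (3), $S(X_J,\cdot)$ vanishes wherever $S(X,\cdot)$ does. If $e\equiv0\pmod p$, then $N_p(X_J)=N_p(X)$. If $e\equiv e_p\pmod p$, then $S(X_J,\nu)=0$ as well, so $N_p(X_J)<N_p(X)$.

Take distinct large primes $p_1,p_2,\dots$. Choose $J_i$ with $e\equiv e_{p_i}\pmod{p_i}$ and $e\equiv0\pmod{p_1\cdots p_{i-1}}$. ∎

**Proposition 4.4.** *There are a decomposition $S^4=B\cup B'$ into balls and closed surfaces $G$, $G_J$ with the following properties.*

1. *The surface $G\cap B$ is ribbon and has no closed components.*
2. *Some homeomorphism $h_J$ of $S^4$, equal to the identity on $B'$, takes $G$ to $G_J$.*
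3. *There is a cover branched in $G$ with completion $X$, and $h_J$ carries it to a cover branched in $G_J$ with completion $X_J$.*

*Proof.* Let $B$ be $B_0$ with a collar added, and extend the branch surfaces over the collar as products. In the collar add three trivial discs with monodromies $(2\,3)$, $(3\,4)$ and $(4\,5)$. This raises the degree to five. It changes the covers only by boundary connected sums with balls, so they are still $W$ and $W_J$.

We use the following theorem of Piergallini and Zuddas [PZ, Theorem 1.2]. Let $C$ be a compact connected oriented $4$-manifold with connected boundary. Suppose that a simple five-fold cover $\partial C\to S^3$, branched over a link, bounds some simple cover of the $4$-ball branched over a ribbon surface. Then it extends to a simple five-fold cover $C\to B^4$ branched over a properly embedded locally flat PL surface. Such a surface can be smoothed.

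The hypothesis holds here because of the cover $W\to B$. So we obtain a cover $C\to B'$. Adjoin its branch surface to the branch surfaces in $B$ to get $G$ and $G_J$. The map $h_J$ is the homeomorphism of Lemma 4.1, extended by the identity. ∎

### 4.3. Proof of Theorem 1.1

We first note how to carry a finitely generated subgroup of the fundamental group of an oriented $4$-manifold on a surface. Represent generators by an embedded wedge of circles. Its neighbourhood has the form $Q\times[-1,1]$, with $Q$ a $3$-dimensional handlebody. The image of $\pi_1(\partial Q)$ is the given subgroup. Adding trivial circles makes the genus of $\partial Q$ as large as we like.

**Two more components.** Choose in this way a surface $T'\subset B'\setminus G$ which carries a meridian of each component of $G$. Put $\Pi=\pi_1(S^4\setminus(G\cup T'))$, and let $\rho:\Pi\to S_5$ be the monodromy of $X$. Its image is transitive and generated by transpositions, so $\rho$ is onto. Its kernel is finitely generated and contains the meridian of $T'$.

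Since $G\cap B$ is ribbon, $\pi_1(\partial B\setminus G)\to\pi_1(B\setminus G)$ is onto. So every element of $\Pi$ is represented by a loop in $B'$. Choose a handlebody $Q\subset B'\setminus(G\cup T')$ such that $T=\partial Q$ carries $\ker\rho$. Take the genus so large that $T$ is the only component of
$$F=G\cup T'\cup T$$
with Euler characteristic $c=\chi(T)$.

Put $F_i=h_{J_i}(F)=G_{J_i}\cup T'\cup T$. These surfaces are smooth. By the Alexander trick, they are all topologically ambient isotopic to $F$.

**The surfaces are linked.** This property is topological, so we check it for $F$. Let $F=F'\cup F''$ be a partition with $T'\subset F'$ and $F''\neq\emptyset$.

Suppose that $F''$ contains a component of $G$. The surface $T'$ carries a meridian of that component. This loop misses $Q$, so it does not link $T$. Hence it has odd linking number with $F''$.

Otherwise $F''=T$. Then $T$ carries a meridian of $T'$, which has odd linking number with $F'$.

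**The cover is unique.** Let a subsurface of $F_i$ have a component and a connected cover as in Definition 2.4. The component must be $T$. Restrict the cover to $S^4\setminus(G_{J_i}\cup T')$, whose fundamental group is identified with $\Pi$ by $h_{J_i}$. The cover is trivial over $T$, so its monodromy factors through $\Pi/\ker\rho=S_5$. Up to isomorphism, $S_5$ has only one transitive action on five points. So the completion of the cover is $X_{J_i}$.

Conversely, $F_i$ itself is linked and has this cover. Therefore, for any class $\mathcal X$ of connected manifolds,
$$F_i\text{ has a subsurface in }\mathcal P(\mathcal X,c)\iff X_{J_i}\in\mathcal X.$$

**Conclusion.** Given $i<j$, take $\mathcal X=\mathcal X(p_i,b,N_{p_i}(X_{J_i}))$. It contains $X_{J_i}$. By Lemma 4.3 it does not contain $X_{J_j}$. By Theorem 1.2 and Proposition 2.5, the class $\mathcal P(\mathcal X,c)$ is regular. Its members are non-empty and non-split. Proposition 2.2 gives a link homology theory with $V(F_i)=0$ and $V(F_j)=1$. ∎

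## Appendix A. Monopole Floer homology with local coefficients

We recall facts from Kronheimer and Mrowka's book [KM] and deduce the two gluing formulas used in Section 3. Homology orientations of cobordisms are fixed, and a composite carries the composite orientation.

Let $Y$ be closed, connected and oriented, and put $H=H^1(Y;\mathbb Z)$. A homomorphism from $H$ to the units of a commutative $\mathbb F_p$-algebra defines a rank one local system on the configuration space of $(Y,\mathfrak t)$. There are complexes $\check C$ and $\hat C$ with these coefficients, and a chain map $j:\check C\to\hat C$. The induced map $j_*:\check{HM}\to\widehat{HM}$ lies in a long exact sequence with third term $\overline{HM}$. All these complexes come by extension of scalars from those over $\Lambda=\mathbb F_p[H]$.

* **(KM1)** [KM, §22] For suitable perturbations, the complexes are zero for all but finitely many $\mathfrak t$. If $c_1(\mathfrak t)$ is not torsion, they have finite rank and $j$ is an isomorphism. If $c_1(\mathfrak t)$ is torsion, they are relatively $\mathbb Z$-graded and of finite rank in each degree, and $j$ preserves degrees. In that case $\check C$ is bounded below, $\hat C$ is bounded above, and $U:\check{HM}_{d+2}\to\check{HM}_d$ is an isomorphism for large $d$.

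* **(KM2)** [KM, §§33, 35] For torsion $\mathfrak t$, the group $\overline{HM}$ is computed by a spectral sequence starting from the twisted homology of the torus $H^1(Y;\mathbb R)/H$, tensored with $\mathbb F_p[U^{\pm1}]$. In particular, $j_*$ is an isomorphism if $h-1$ acts invertibly on the coefficients for some $h\in H$.

* **(KM3)** [KM, §§23–26] A connected cobordism $W$, with weights on its relative spin$^c$ structures compatible with the local systems, induces maps $\check{HM}(W)$ and $\widehat{HM}(W)$. These maps are functorial and commute with $j_*$ and $U$.

* **(KM4)** [KM, §§3.5–3.7, 27.3–27.4] If $b^+(W)\ge2$, there is a map $\overrightarrow{HM}(W):\widehat{HM}\to\check{HM}$ with $\overrightarrow{HM}(W)\,j_*=\check{HM}(W)$. It satisfies
$$\overrightarrow{HM}(W_2\circ W_1)=\begin{cases}\check{HM}(W_2)\,\overrightarrow{HM}(W_1)&\text{if }b^+(W_1)\ge2,\\ \overrightarrow{HM}(W_2)\,\widehat{HM}(W_1)&\text{if }b^+(W_2)\ge2.\end{cases}$$
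If $W$ is a closed manifold $X$ minus two balls, the matrix element of $U^m\overrightarrow{HM}(W)$ between the extreme generators for $S^3$ is the weighted sum of the $SW_m(X,\mathfrak s)$.

Let $X=X_1\cup_YX_2$ and $z_1,z_2$ be as in Section 3. Remove a ball from each $X_i$ to get cobordisms $W_1:S^3\to Y$ and $W_2:Y\to S^3$. The relative structures over $\mathfrak s_i$ form a torsor under $H/L_i$, with base point $z_i$. So the $\mathfrak s_i$-parts of the chain maps, evaluated on the extreme generators for $S^3$, give a cycle and a cocycle
$$\psi_1\in\hat C\otimes_\Lambda\mathbb F_p[H/L_1],\qquad\psi_2:\check C\to\mathbb F_p[H/L_2].$$
They are homogeneous if $\mathfrak t$ is torsion.

If $b^+(X_1)\ge2$, the map $\overrightarrow{HM}(W_1)$ likewise gives a class $\vec\psi_1\in\check{HM}(Y,\mathfrak t;\mathbb F_p)$. Apply (KM4) to the $\mathfrak s_1$- and $\mathfrak s_2$-parts, with untwisted coefficients. This gives
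$$\sum_{k\in K}SW_m(X,z_1\#z_2+k)=\psi_2(U^m\vec\psi_1)\quad\text{in }\mathbb F_p.\tag{4}$$

The next formula is proved for real coefficients in [KM, §3.9], and in Heegaard Floer theory by Jabuka and Mark [JM]. We derive the form we need by passing through an auxiliary cut, as in [JM].

**Proposition A.1.** *Suppose $b^+(X)\ge3$. Let $\phi:\mathbb F_p[K]\to\mathbb F$ be a homomorphism to a field which is non-trivial on $K$. With coefficients specialized by $\phi$, the map $j_*$ is invertible and*
$$\sum_{k\in K}SW(X,z_1\#z_2+k)\,\phi(k)=\psi_2(j_*^{-1}\psi_1).$$

*Proof.* Work over $\mathcal R=\mathbb F\otimes_{\mathbb F_p[K]}\mathbb F_p[H^2(X)]$. Give a spin$^c$ structure $\mathfrak s$ on $X$ the weight $[\mathfrak s-z_1\#z_2]\in\mathcal R^\times$. This weight is multiplicative under the action of $H^2(X)$. So when $X$ is cut into a chain of cobordisms, it factors into weights on the pieces. The local system on each cut is given by the Mayer–Vietoris map to $H^2(X)$.

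Connected surfaces generate $H_2(Y)$. So there is a closed connected oriented surface $\Theta\subset Y$ whose dual class $h\in H$ has $\phi(h)\ne1$. Push $\Theta$ into $X_1$, and let $Y'$ be the boundary of its neighbourhood $\Theta\times D^2$. Remove the first ball from inside this neighbourhood. Then $W_1=W''\circ W'$, with $W':S^3\to Y'$ and $W'':Y'\to Y$.

On both $Y$ and $Y'$, the class dual to $\Theta$ has holonomy $\phi(h)^{\pm1}$. By (KM1) and (KM2), both $j_*^Y$ and $j_*^{Y'}$ are invertible.

The homology of the complement of $\Theta$ maps onto $[\Theta]^\perp\subset H_2(X)$. So $b^+(W_2\circ W'')\ge b^+(X)-1\ge2$. By (KM4) and (KM3),
$$\begin{aligned}\overrightarrow{HM}(W_2\circ W_1)&=\overrightarrow{HM}(W_2\circ W'')\,\widehat{HM}(W')\\&=\check{HM}(W_2)\,\check{HM}(W'')\,(j_*^{Y'})^{-1}\,\widehat{HM}(W')\\&=\check{HM}(W_2)\,(j_*^{Y})^{-1}\,\widehat{HM}(W_1).\end{aligned}$$
Take the matrix element between the extreme generators. The ring $\mathcal R$ is graded by $H^2(X)/K$, and distinct pairs of restrictions to $X_1$ and $X_2$ contribute in distinct degrees. The part of degree zero is the stated formula. ∎

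## References

[AO] S. Akbulut, B. Ozbagci, *On the topology of compact Stein surfaces*, Int. Math. Res. Not. (2002), no. 15.

[AY] S. Akbulut, K. Yasui, *Cork twisting exotic Stein 4-manifolds*, J. Differential Geom. 93 (2013).

[BL] J. Baez, L. Langford, *Higher-dimensional algebra IV: 2-tangles*, Adv. Math. 180 (2003).

[BF] S. Bauer, M. Furuta, *A stable cohomotopy refinement of Seiberg–Witten invariants: I*, Invent. Math. 155 (2004).

[BCGP] C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, *Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants*, Adv. Math. 301 (2016).

[BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).

[CSS] J. S. Carter, M. Saito, S. Satoh, *Ribbon-moves for 2-knots with 1-handles attached and Khovanov–Jacobsson numbers*, Proc. Amer. Math. Soc. 134 (2006).

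[CP] A. Conway, M. Powell, *Embedded surfaces with infinite cyclic knot group*, Geom. Topol. 27 (2023).

[Co] B. Courcelle, *The monadic second-order logic of graphs I. Recognizable sets of finite graphs*, Inform. and Comput. 85 (1990).

[FKV] S. Finashin, M. Kreck, O. Viro, *Exotic knottings of surfaces in the 4-sphere*, Bull. Amer. Math. Soc. 17 (1987).

[FS1] R. Fintushel, R. Stern, *Surfaces in 4-manifolds*, Math. Res. Lett. 4 (1997).

[FS2] R. Fintushel, R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[FQ] M. Freedman, F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[GL] O. S. Gujral, A. S. Levine, *Khovanov homology and cobordisms between split links*, J. Topol. 15 (2022).

[JM] S. Jabuka, T. Mark, *Product formulae for Ozsváth–Szabó four-manifold invariants*, Geom. Topol. 12 (2008).

[Ja] M. Jacobsson, *An invariant of link cobordisms from Khovanov homology*, Algebr. Geom. Topol. 4 (2004).

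[JMZ] A. Juhász, M. Miller, I. Zemke, *Transverse invariants and exotic surfaces in the 4-ball*, Geom. Topol. 25 (2021).

[Kh] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000).

[Ki] H. J. Kim, *Modifying surfaces in 4-manifolds by twist spinning*, Geom. Topol. 10 (2006).

[KMT] H. Konno, J. Miyazawa, M. Taniguchi, *Involutions, links, and Floer cohomologies*, J. Topol. 17 (2024).

[KM] P. Kronheimer, T. Mrowka, *Monopoles and three-manifolds*, Cambridge University Press, 2007.

[Li] J. Li, *Monopole Floer homology and real structures*, arXiv:2211.10768.

[LP] A. Loi, R. Piergallini, *Compact Stein surfaces with boundary as branched covers of $B^4$*, Invent. Math. 143 (2001).

[MT] G. Meng, C. Taubes, *SW = Milnor torsion*, Math. Res. Lett. 3 (1996).

[Mi] J. Miyazawa, *A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots*, arXiv:2312.02041.

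[PZ] R. Piergallini, D. Zuddas, *On branched covering representation of 4-manifolds*, J. London Math. Soc. 100 (2019).

[Ra] J. Rasmussen, *Khovanov's invariant for closed surfaces*, arXiv:math/0502527.

[Ru1] L. Rudolph, *Algebraic functions and closed braids*, Topology 22 (1983).

[Ru2] L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. 29 (1993).

[Tan] K. Tanaka, *Khovanov–Jacobsson numbers and invariants of surface-knots derived from Bar-Natan's theory*, Proc. Amer. Math. Soc. 134 (2006).

[Ta1] C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

[Ta2] C. Taubes, *The Seiberg–Witten invariants and 4-manifolds with essential tori*, Geom. Topol. 5 (2001).
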